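\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
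\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\LG}{LG}

\begin{document}
\title{Lie's reducibility problem for contact vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a contact transformation can turn a Lie algebra of holomorphic contact vector fields into one of point vector fields. The criterion holds in any number of variables, with no assumption of finite dimension or transitivity. It rests on a characterization of the polarizable linear forms of finite rank on an arbitrary complex Lie algebra.
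\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

By a classical theorem of Lie \cite{Lie}, only three finite-dimensional complex\footnote{All Lie algebras and manifolds below are complex, and all vector fields are holomorphic.} Lie algebras of contact vector fields in dimension $3$ do not come from point transformations of the plane. They are $\fsp(4)$ and two of its subalgebras, of dimensions $6$ and $7$. Lie called such algebras \emph{irreducible}. The purpose of this article is to decide which Lie algebras of contact vector fields are irreducible in any dimension $2n+1$.

Let $M$ be a connected open subset of $J^1(\CC^n,\CC)$, with coordinates $(x^i,u,u_i)$ and contact form $\sigma=du-\sum_i u_i\,dx^i$. A contact vector field $X$ is determined by its generating function $\sigma(X)$. It is a (prolonged) \emph{point} vector field exactly when $\sigma(X)$ is affine in the $u_i$. A Lie algebra $\fg$ of contact vector fields on $M$ is \emph{reducible} if a contact transformation, defined on some non-empty open subset, takes all of its elements to point vector fields. Otherwise $\fg$ is irreducible.

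Evaluating generating functions at $y\in M$ gives a linear form $\xi_y\in\fg^*$. The \emph{rank} of a linear form $\xi$ is the rank of $B_\xi(X,Y)=\xi([X,Y])$. A \emph{polarization} of $\xi$ is a subalgebra which is a maximal isotropic subspace for $B_\xi$. Each $\xi_y$ has rank at most $2n+2$, and we let $M^\circ\subset M$ be the dense open set where this rank is maximal. Our main result is:

\begin{theorem}\label{T:main}
Let $\fg$ be any Lie algebra of contact vector fields on $M$, of finite or infinite dimension. The following are equivalent:
\begin{enumerate}
\item[(a)] $\fg$ is reducible;
\item[(b)] $\fg$ is reducible near each point of a dense open subset of $M$;
\item[(c)] $\xi_y$ has a polarization for all $y$ in some non-empty open subset of $M$;
\item[(d)] $\xi_y$ has a polarization for all $y\in M^\circ$.
\end{enumerate}
\end{theorem}

To make this an answer, one must know which linear forms have a polarization. We show that finitely many explicit reductions take any form of finite rank to a \emph{core} (Definition \ref{D:core}), and that there are two kinds of cores:
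\begin{enumerate}
\item[(i)] those of \emph{Cartan type}, containing the full formal contact algebra, or a central extension of the full formal Hamiltonian algebra, as an ideal;
\item[(ii)] \emph{triples} $(\fr,e,U)$, where $\fr$ is a finite-dimensional semisimple Lie algebra, $e\in\fr$ is nilpotent, and $U$ is a symplectic $\fr$-module without non-zero isotropic submodules.
\end{enumerate}

\begin{theorem}\label{T:core}
Let $\xi$ be a linear form of finite rank on a Lie algebra, and choose any core of $\xi$. Then $\xi$ has a polarization if and only if this core is a triple $(\fr,e,U)$ with the following property. There are a parabolic subalgebra of $\fr$ with Levi factor $\fl$, and distinct simple ideals $\fsp(V_1),\dots,\fsp(V_k)$ of $\fl$, with $k\geq0$, such that
\begin{enumerate}
\item the orbit of $e$ is induced from the product of the minimal nilpotent orbits of the $\fsp(V_i)$;
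\item $U\cong V_1\oplus\cdots\oplus V_k\oplus N\oplus N^*$ as $\fl$-modules, for some $\fl$-module $N$.
\end{enumerate}
\end{theorem}

Here $\fl$ acts on $V_i$ through its projection to $\fsp(V_i)$, the case $\dim V_i=2$ is allowed, and the empty product is the zero orbit. Only finitely many choices have to be inspected for a given triple. In dimension $5$, for instance, exactly nine triples account for all finite-dimensional irreducible algebras (Table \ref{F:cores}). The two theorems recognize the irreducible algebras. They do not give a list of normal forms, and we do not treat the real case.

The question goes back to Lie's school. Scheffers \cite{Sch} determined a class of irreducible groups in dimension $5$, Engel \cite{Eng} found the contact action of $G_2$ in the same dimension, and this case was pursued further by Oseen \cite{Os}. Doubrov and Komrakov \cite{DK} gave a modern proof of Lie's theorem by Tanaka prolongation and obtained its real version. Their starting point is special to $n=1$: an algebra is irreducible precisely when it preserves no line field in the contact distribution, and this forces transitivity. For $n>1$, an invariant Legendrian distribution must also be integrable, and irreducible algebras can be intransitive. To our knowledge, no criterion valid for all $n$ was available, even for finite-dimensional $\fg$.

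On a single coadjoint orbit of a Lie group, polarizations are well known to correspond to invariant Lagrangian foliations. This does not explain why (a) implies (c) for an intransitive algebra, since the isotropy algebras of a point action may be much too small to be polarizations. That implication comes from the following statement, which seems to be of independent interest.

\begin{theorem}\label{T:regular}
Let $\fh$ be a subalgebra of finite codimension in a Lie algebra $\fg$, and $\chi$ a character of $\fh$. Then every form of maximal rank in the affine space $\{\xi\in\fg^*:\xi|_\fh=\chi\}$ has a polarization.
\end{theorem}

For $\fh=0$, this is Duflo's theorem on regular forms of finite-dimensional Lie algebras, see \cite[\S1.12]{Dix}. For algebraic subalgebras of reductive Lie algebras and $\chi=0$, it is closely related to Knop's description of moment maps of cotangent bundles \cite{Kn1}. Theorem \ref{T:core} is likewise known in special cases. Polarizations always exist for finite-dimensional solvable algebras \cite[\S1.12]{Dix}, and the semisimple case follows from the theorem of Ozeki and Wakimoto \cite{OW} that polarizations are parabolic. For the Witt and Virasoro algebras, forms of finite rank and their polarizations are studied in \cite{PS,Ph}.

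Let us indicate the method. We start from the reduction along abelian and Heisenberg ideals, which is standard in the orbit method \cite{Dix}. The structure theory of Cartan and Guillemin \cite{Car,Gui} allows us to continue this reduction in infinite dimension. At the end, the Heisenberg part and the semisimple part cannot be treated separately: a minimal orbit of $\fsp(V)$ can compensate a copy of $V$ in $U$. This is the origin of the ideals $\fsp(V_i)$ in Theorem \ref{T:core}.

The article is organized as follows. Cores are constructed in \S\ref{S:alg}, with one case postponed to Appendix \ref{S:K}. Theorems \ref{T:core} and \ref{T:regular} are proved in \S\ref{S:pol}. In \S\ref{S:geo}, we prove Theorem \ref{T:main} by constructing an invariant section of the Lagrange--Grassmann bundle. Consequences and the list in dimension $5$ are given in \S\ref{S:ex}.

\section{Algebraic aspects of linear forms of finite rank}\label{S:alg}

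\subsection{Descents and completions}

A \emph{pair} $(\fg,\xi)$ consists of a Lie algebra of any dimension and a linear form of finite rank $\rk\xi=2d$. We write $B=B_\xi$, and $\fa^\perp$ for the $B$-orthogonal of a subspace $\fa$. Then $\fg_\xi=\fg^\perp$ is a subalgebra and $\fg/\fg_\xi$ is a symplectic $\fg_\xi$-module. Linear algebra in this space gives $\fa^{\perp\perp}=\fa+\fg_\xi$ and, for every subalgebra $\fq$ of finite codimension,
\begin{equation}\label{E:rank}
\rk(\xi|_\fq)\geq\rk\xi-2\codim\fq,\qquad\text{with equality if and only if }\fq^\perp\subset\fq.
\end{equation}
In the case of equality, $\fq$ is \emph{coisotropic}. A polarization is a subalgebra with $\fp^\perp=\fp$, or equivalently an isotropic subalgebra of codimension $d$. If $\fq$ is coisotropic, the polarizations of $\xi|_\fq$ are thus the polarizations of $\xi$ contained in $\fq$.

\begin{definition}
A subspace $\fn\subset\fg$ is \emph{admissible} if $\fn\subset\fn^\perp$ and $[\fn^\perp,\fn]\subset\fn$. Setting $\fq=\fn^\perp$, we call $(\fq,\xi|_\fq)$ a \emph{descent} of $(\fg,\xi)$. The descent is \emph{proper} if $\fq\neq\fg$.
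\end{definition}

\begin{lemma}\label{L:descent}
In this situation $\fq$ is a coisotropic subalgebra, and $\xi$ has a polarization if and only if $\xi|_\fq$ has one. A proper descent lowers the rank.
\end{lemma}

\begin{proof}
For $X,Y\in\fq$ and $Z\in\fn$, we have $B([X,Y],Z)=B(X,[Y,Z])-B(Y,[X,Z])=0$, so $\fq$ is a subalgebra. It is coisotropic because $\fq^\perp=\fn+\fg_\xi\subset\fq$. If $\fp$ is a polarization of $\xi$, then $(\fp\cap\fq)+\fn$ is a subalgebra of $\fq$, since $\fn$ is an ideal of $\fq$. Its orthogonal is $(\fp+\fn)\cap\fq=(\fp\cap\fq)+\fn$, so it is a polarization. The other claims follow from \eqref{E:rank}.
\end{proof}

For a subalgebra $\fk$ of finite codimension, let $\fk'=\{X\in\fk:[X,\fg]\subset\fk\}$. This is the kernel of $\fk\to\fgl(\fg/\fk)$, hence again a subalgebra of finite codimension. The bracket induces a bilinear map of finite-dimensional spaces
\begin{equation}\label{E:jet}
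\fg/\fk'\times\fg/\fk'\longrightarrow\fg/\fk,
\end{equation}
which determines the subalgebras containing $\fk$. Those of a fixed codimension form a closed subvariety of a Grassmannian of $\fg/\fk$. In particular, the polarizations of $\xi$ form a projective variety.

Recall that a topological Lie algebra is \emph{linearly compact} if its underlying space is a product of finite-dimensional discrete spaces. We call a pair \emph{complete} if $\fg$ is linearly compact, $\xi$ is continuous, and $\ker\xi$ contains no non-zero ideal. For an arbitrary pair, put
\[
\fk_0=\fg_\xi\cap\ker\xi,\qquad \fk_{j+1}=\fk_j',\qquad \bar\fg=\varprojlim\fg/\fk_j .
\]
The bracket and $\xi$ extend continuously to $\bar\fg$, and the resulting pair is the \emph{completion}. It is complete: an ideal in the kernel of the extended form lies in the closure of $\fk_0$, then inductively in the closure of every $\fk_j$, and so it vanishes. The map \eqref{E:jet} for $\fk=\fk_0$ is unchanged by completion. Hence the rank and the variety of polarizations are unchanged too. For $\dim\fg<\infty$, completing just means dividing by the largest ideal contained in $\ker\xi$.

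\subsection{Basic pairs}

A finite-dimensional symplectic module $(U,\omega)$ over a Lie algebra is \emph{anisotropic} if it has no non-zero isotropic submodule.

\begin{lemma}\label{L:aniso}
An anisotropic module is an orthogonal sum of pairwise non-isomorphic irreducible symplectic modules, and the image of the Lie algebra in $\fsp(U)$ is semisimple.
\end{lemma}

\begin{proof}
Every submodule meets its orthogonal trivially, which gives an orthogonal decomposition into irreducibles. The image is therefore reductive. Its centre acts on each summand by scalars and preserves $\omega$, so it is zero. If $f$ were an isomorphism between two summands, then $f^*\omega=c\,\omega$ with $c\neq0$ by Schur's lemma, and the graph of $tf$ would be isotropic for $1+ct^2=0$.
\end{proof}

Let $\fr$ be a finite-dimensional semisimple Lie algebra, possibly zero, with Killing form $\kappa$. For a symplectic $\fr$-module $U$, we consider the Lie algebra $\fj(\fr,U)=\fr\oplus U\oplus\CC\one$, where $\one$ is central and
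\[
[X+v,Y+w]=[X,Y]+Xw-Yv+\omega(v,w)\one .
\]
Each $\lambda\in\fr$ defines a form $\xi_\lambda(X+v+c\one)=\kappa(\lambda,X)+c$. Writing $\cO_\lambda$ for the adjoint orbit, we have
\begin{equation}\label{E:B}
B_{\xi_\lambda}(X+v,Y+w)=\kappa(\lambda,[X,Y])+\omega(v,w),\qquad \rk\xi_\lambda=\dim\cO_\lambda+\dim U .
\end{equation}
When $U=0$, the central summand $\CC\one$ affects none of our arguments, and we do not distinguish between $\fj(\fr,0)$ and $\fr$.

\begin{lemma}\label{L:ss}
If $\lambda$ is not nilpotent, then $(\fj(\fr,U),\xi_\lambda)$ has a proper descent.
\end{lemma}

\begin{proof}
The centralizer $\fl\neq\fr$ of the semisimple part of $\lambda$ is a Levi subalgebra. Choose a semisimple element with centralizer $\fl$ and integer eigenvalues on $\fr$ and $U$, and grade both spaces by these eigenvalues. Then $\lambda\in\fr_0$, and $\ad\lambda$ is invertible on $\fr_j$ for $j\neq0$. By \eqref{E:B}, the orthogonal of $\fn=\fr_{>0}\oplus U_{>0}$ is $\fr_{\geq0}\oplus U_{\geq0}\oplus\CC\one$, which contains $\fn$ as an ideal.
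\end{proof}

We next recall the structure theory that we need. Put $\CC_m=\CC[[t_1,\dots,t_m]]$, with maximal ideal $\fm$.

\begin{theorem}[{Cartan \cite{Car}, Guillemin \cite{Gui}; see \cite[Introduction, Thm.\ 1.4 and its proof]{CK}}]\label{T:CG}\hfill
\begin{enumerate}
\item A linearly compact Lie algebra with an open subalgebra containing no non-zero ideal is artinian, i.e., its descending chains of closed ideals stabilize.
\item Let $L$ be linearly compact and artinian, without non-zero abelian ideals. Then $L$ has finitely many minimal closed ideals $I_i$, and $\bigoplus I_i\subset L\subset\bigoplus\Der I_i$. Each of them has the form $I\cong S\,\widehat\otimes\,\CC_m$, with $S$ simple and $m\geq0$. Moreover $\Der I=(\Der S)\,\widehat\otimes\,\CC_m+\Der\CC_m$, and the projection of $L$ to $\Der\CC_m$ is transitive.
\item An infinite-dimensional simple linearly compact Lie algebra $S$ is one of the algebras of formal vector fields $W_a$, $H_{2a}$, $K_{2a+1}$ with $a\geq1$, or $S_a$ with $a\geq3$. One has $\Der S=S$ for $W_a$ and $K_{2a+1}$. For $S_a$ and $H_{2a}$, one has to add the Euler field.
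\end{enumerate}
\end{theorem}

Derivations are continuous here. We use the standard gradings, which begin in degree $-2$ for $K_{2a+1}$ and in degree $-1$ for the other three series.

\begin{definition}\label{D:basic}
A complete pair $(\fg,\xi)$, with centre $\fz\subset\fg$, is \emph{basic} in each of the following cases:
\begin{enumerate}
\item[(i)] it is $(\fj(\fr,U),\xi_e)$, with $e$ nilpotent and $U$ anisotropic;
\item[(ii)] $\fg$ has an ideal $J\supset\fz$ with $J/\fz\cong H_{2a}$, such that $\fg_\xi$ contains the preimage of $(H_{2a})_{\geq0}$ but does not contain $J$;
\item[(iii)] $\fg$ has a direct factor $J\cong K_{2a+1}$, and $\xi$ vanishes on $J_{\geq-1}$ but not on $J$.
\end{enumerate}
In case (i) we refer to the pair as the \emph{triple} $(\fr,e,U)$. The pairs (ii) and (iii) are \emph{of Cartan type}.
\end{definition}

\begin{lemma}\label{L:sp}
For a pair of Cartan type, $\fg_\xi$ contains a subalgebra $\fs=\fsp(V)$, with $V\neq0$, such that the $\fs$-module $\fg/\fg_\xi$ is the orthogonal sum of $V$ and a trivial module.
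\end{lemma}

\begin{proof}
Let $\fs\cong\fsp(2a)$ be the derived algebra of (the preimage of) the degree $0$ component, and $V$ the degree $-1$ component. Since $J$ is an ideal, $\fs$ acts trivially on $\fg/(J+\fg_\xi)$. In case (ii), $(J+\fg_\xi)/\fg_\xi$ is a non-zero quotient of $V$, hence equal to $V$. In case (iii), $\fs+J_{\geq1}\subset\fg_\xi$ and $B$ is non-degenerate on $V$, while $J_{-2}$ and $J_0/\fs$ are trivial modules. The claim follows by complete reducibility.
\end{proof}

\subsection{Existence of cores}

\begin{prop}\label{P:structure}
A complete pair is basic or has a proper descent.
\end{prop}

\begin{proof}
At each step we either exhibit a proper descent or restrict the structure of $\fg$.

\smallskip
\emph{Step 1: isotropic ideals.} An isotropic ideal $\fa$ is admissible. If the corresponding descent is not proper, then the ideal $[\fg,\fa]$ lies in $\ker\xi$ and vanishes. We may therefore assume that all isotropic ideals, and in particular all abelian ones, lie in the centre $\fz$. As $\fz\cap\ker\xi=0$, either $\fz=0$ or $\fz=\CC\one$ with $\xi(\one)=1$.

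\smallskip
\emph{Step 2: the Heisenberg ideal.} Let $\fa\supset\fz$ be an ideal with $[\fa,\fa]\subset\fz$. Then $\fa\cap\fa^\perp$ is the centre of $\fa$, an abelian ideal of $\fg$, so it equals $\fz$. Hence $B$ is non-degenerate on $U=\fa\cap\ker\xi$ and $\dim U\leq\rk\xi$. Choose $\fa$ of maximal dimension. We have
\[
\fa=U\oplus\fz,\qquad \fg=U\oplus\fg_1,\qquad\text{where }\ \fg_1=U^\perp=\{X\in\fg:[X,U]\subset U\}.
\]
The subalgebra $\fg_1$ acts symplectically on $U$. An isotropic submodule spans, together with $\fz$, an abelian ideal of $\fg$. So $U$ is anisotropic, and $\fg_1$ has semisimple image in $\fsp(U)$.

Let $\fb\supset\fz$ be an ideal of $\fg_1$ with $[\fb,\fb]\subset\fz$. Its image in $\fsp(U)$ is an abelian ideal of a semisimple algebra, so $[\fb,U]=0$. Then $\fa+\fb$ is an ideal of $\fg$ of the same kind as $\fa$, and maximality gives $\fb=\fz$. Thus $L=\fg_1/\fz\cong\fg/\fa$ has no non-zero abelian ideals. It is artinian, by Theorem \ref{T:CG}(1) applied to $\fg_\xi\cap\ker\xi\subset\fg$. So Theorem \ref{T:CG}(2) applies to $L$.

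\smallskip
\emph{Step 3: the finite-dimensional case.} If all minimal closed ideals of $L$ are finite-dimensional, then $L$ is a finite-dimensional semisimple Lie algebra $\fr$. The central extension splits, $\fg_1=\fr\oplus\fz$, and our pair is $(\fj(\fr,U),\xi_\lambda)$ for some $\lambda$. We conclude by Lemma \ref{L:ss}.

\smallskip
\emph{Step 4: an infinite-dimensional ideal.} Let $I\cong S\,\widehat\otimes\,\CC_m$ be an infinite-dimensional minimal closed ideal of $L$, with preimage $J\subset\fg_1$. The kernel of $L\to\fsp(U)$ is a closed ideal of finite codimension, so it contains $I$. Hence $J$ is an ideal of $\fg$, and it is not isotropic by Step 1.

The case where $m=0$ and $S=K_{2a+1}$ is treated in Appendix \ref{S:K}. In the remaining cases, we define a filtration of $I$ and a proper subalgebra $\fq\subset\fg$:
\begin{itemize}
\item If $m\geq1$, let $I^k=S\,\widehat\otimes\,\fm^k$ for $k\geq0$. Let $\fq$ consist of the elements whose projection to $\Der\CC_m$ vanishes at the origin.
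\item If $m=0$ and $S$ is $W_a$, $S_a$ or $H_{2a}$, let $I^k$ be the part of degree $\geq k$, for $k\geq-1$. Let $\fq$ consist of the elements acting on $S$ as a vector field that vanishes at the origin.
\end{itemize}
Let $J^k\subset J$ be the preimage of $I^k$. In both cases $J^k\subset\fq$ for $k\geq0$, and
\begin{equation}\label{E:filt}
[\fq,J^k]\subset J^k,\qquad [X,J^{k+1}]+J^{k+1}=J^k\quad\text{for all }X\notin\fq .
\end{equation}
The second formula says that a non-zero constant vector field, say $\partial_1$, maps each homogeneous component onto the preceding one. This is clear for functions, for vector fields and for Hamiltonians. For $S_a$, integrate a divergence-free field in the first variable. The divergence of the result does not depend on that variable, so it is cancelled by adding a field $f\partial_2$ with $\partial_1f=0$.

Since $\fg_\xi$ is open and $J\not\subset\fg_\xi$, there is a largest $k$ with $J^k\not\subset\fg_\xi$. Suppose that $k\geq0$ and put $\fn=J^k$. The Jacobi identity gives $B(X',[X,Y])=B(X,[X',Y])$ whenever $Y\in\fg_\xi$. Together with \eqref{E:filt}, this yields
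\[
B(X',\fn)=B(X,[X',J^{k+1}])\qquad\text{for all }X\notin\fq,\ X'\in\fg .
\]
The right side vanishes for $X'\in\fq$, so $\fq\subset\fn^\perp$. If some $X\notin\fq$ belonged to $\fn^\perp$, the right side would vanish for every $X'$, because $[\fg,J^{k+1}]\subset\fn$. This would contradict $\fn\not\subset\fg_\xi$. Hence $\fn^\perp=\fq$, and $\fn$ defines a proper descent.

Finally, let $k=-1$, so that $m=0$. Then $B$ induces a non-zero skew form on the degree $-1$ component of $S$, invariant under the degree $0$ component. No such form exists for $\fgl(a)$, or for $\fsl(a)$ with $a\geq3$. Therefore $S=H_{2a}$, and we are in case (ii) of Definition \ref{D:basic}.
\end{proof}

\begin{definition}\label{D:core}
A \emph{core} of $(\fg,\xi)$ is a basic pair obtained from it by finitely many completions and descents.
\end{definition}

Proper descents lower the rank, so Proposition \ref{P:structure} and Lemma \ref{L:descent} give:

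\begin{cor}\label{C:core}
Every pair has a core. A pair has a polarization if and only if any given core of it has one.
\end{cor}

\section{The main algebraic results: existence of polarizations}\label{S:pol}

\subsection{Regular forms and pairs of Cartan type}

Let $\fh\subset\fg$ be a subalgebra of finite codimension which is isotropic for $\xi$, and let $A=\xi+\Ann\fh$. Then $\fh$ is isotropic for every form in $A$, so all these forms have rank at most $2\codim\fh$.

\begin{definition}
The form $\xi$ is \emph{$\fh$-regular} if its rank is maximal in $A$. A pair is \emph{regular} if its form is $\fh$-regular for some $\fh$ as above.
\end{definition}

A form with a polarization $\fp$ is $\fp$-regular. Theorem \ref{T:regular} states that, conversely, every regular pair has a polarization.

\begin{lemma}\label{L:regular}
Completions and descents of regular pairs are regular.
\end{lemma}

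\begin{proof}
Let $\xi$ be $\fh$-regular. The closure of the image of $\fh$ in $\bar\fg$ is an open isotropic subalgebra. A form on $\bar\fg$ that agrees with $\xi$ on this subalgebra is continuous, and it pulls back to a form in $A$ of the same rank. This settles completions.

Now let $\fn$ be admissible and $\fq=\fn^\perp$. Then $\fh_1=(\fh\cap\fq)+\fn$ is an isotropic subalgebra of finite codimension in $\fq$. Any form on $\fq$ vanishing on $\fh_1$ extends to some $\eta\in\Ann\fh$. Put $\xi_t=\xi+t\eta$. Since $[\fq,\fn]\subset\fn\subset\ker\eta$, the form $B_{\xi_t}$ induces a pairing $\fg/\fq\times\fn\to\CC$. Its left kernel is zero for $t=0$, hence for all but finitely many $t$. For these $t$, the subspace $\fn$ is admissible for $\xi_t$, with the same orthogonal $\fq$. So
\[
\rk(\xi_t|_\fq)=\rk\xi_t-2\codim\fq\leq\rk\xi-2\codim\fq=\rk(\xi|_\fq).
\]
By semicontinuity, $\rk(\xi_t|_\fq)\leq\rk(\xi|_\fq)$ for all $t$. Thus $\xi|_\fq$ is $\fh_1$-regular.
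\end{proof}

The next proof carries the perturbation argument of Duflo and Vergne \cite{DV} to second order.

\begin{prop}\label{P:Cartan}
A pair of Cartan type is not regular. In particular, it has no polarization.
\end{prop}

\begin{proof}
Suppose that $\xi$ is $\fh$-regular, and let $\eta\in\Ann\fh$. With respect to a splitting $\fg=E\oplus\fg_\xi$, write
\[
B_{\xi+t\eta}=\begin{pmatrix}B_0+tP&tQ\\-tQ^\top&tR\end{pmatrix},
\]
with $B_0$ invertible. The rank is at most $\dim E$, so the Schur complement $tR+t^2Q^\top(B_0+tP)^{-1}Q$ vanishes for small $t$. Therefore $R=0$ and $Q^\top B_0^{-1}Q=0$. The first equation, for all $\eta$, says that $[\fg_\xi,\fg_\xi]\subset\fh$. The second says that the forms $B_\eta(Y,\cdot)$, with $Y\in\fg_\xi$, span an isotropic subspace of $(\fg/\fg_\xi)^*$.

Take $\fs$ and $V$ from Lemma \ref{L:sp}, and let $\pi:\fg\to V$ be the $\fs$-equivariant projection. We have $\fs=[\fs,\fs]\subset\fh$. So the image of $\fh$ in $\fg/\fg_\xi$ is an isotropic $\fs$-submodule, and this forces $\pi(\fh)=0$. We may thus take $\eta=\beta\circ\pi$ with $0\neq\beta\in V^*$. For $Y\in\fs$, the forms $B_\eta(Y,\cdot)=\beta\circ Y\circ\pi$ fill all of $V^*$. This subspace is not isotropic, a contradiction.
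\end{proof}

\subsection{Two lemmas on nilpotent orbits}

Let $\cN\subset\fr$ be the nilpotent cone, and let $\fq^\kappa$ denote the $\kappa$-orthogonal of a subspace $\fq\subset\fr$. We use two standard facts:
\begin{itemize}
\item If $\fq$ is a subalgebra and $\fq^\kappa$ is a subalgebra contained in $\cN$, then $\fq$ is parabolic \cite[Ch.\ VIII, \S10, Thm.\ 1]{Bou}. Its nilradical is then $\fq^\kappa$.
\item Let $\fq=\fl\oplus\fn$ be parabolic, with nilradical $\fn$, and let $\cO\subset\fl$ be a nilpotent orbit. A unique nilpotent orbit $\Ind\cO$ of $\fr$ meets $\cO+\fn$ in a dense subset, and $\dim\Ind\cO=\dim\cO+2\dim\fn$. See \cite{LS} or \cite[Thm.\ 7.1.1]{CM}.
\end{itemize}
The orbits induced from $\{0\}$ are called \emph{Richardson}.

\begin{lemma}\label{L:affine}
Let $\fq\subset\fr$ be a subalgebra with $e+\fq^\kappa\subset\cN$. Assume that $\dim\cO_e$ is maximal among the orbits meeting $e+\fq^\kappa$. Then $\fq=\fl\oplus\fn$ is parabolic and contains $e$. If $e_0\in\fl$ is the Levi component of $e$, then $\cO_e=\Ind\cO_{e_0}$. Moreover, $\fq$ is coisotropic for $\kappa(e,\cdot)$.
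\end{lemma}

\begin{proof}
The function $\kappa(X,X)$ vanishes on $e+\fq^\kappa$. So both $e$ and $\fq^\kappa$ are orthogonal to $\fq^\kappa$, i.e., they lie in $\fq$. Hence $\fq^\kappa$ is an ideal of $\fq$. It lies in $\cN$, which is a closed cone, so $\fq$ is parabolic and $\fn=\fq^\kappa$.

The induced orbit meets $e_0+\fn=e+\fn$ and has $e$ in its closure. By maximality, it is $\cO_e$. Finally, the restriction of $\kappa(e,\cdot)$ to $\fq$ has rank $\dim\cO_{e_0}=\dim\cO_e-2\codim\fq$, and we apply \eqref{E:rank}.
\end{proof}

The \emph{moment map} $\phi:U\to\fr$ of a symplectic module is defined by $\kappa(\phi(v),X)=\frac12\omega(Xv,v)$. For $X,Y\in\fr$ and $v\in U$, direct computation gives
\begin{equation}\label{E:moment}
\kappa(\phi(v),[X,Y])=\omega(Xv,Yv),\qquad \exp(\ad v)X=X-Xv+\kappa(\phi(v),X)\one .
\end{equation}
For $\fr=\fsp(V)$ and $U=V$, the map $\phi$ sends $V\setminus\{0\}$ onto the minimal nilpotent orbit, which has dimension $\dim V$. In the next lemma, $\kappa$ may be any non-degenerate invariant symmetric form. The special role of weights that are half a root is familiar from \cite{Kn2}.

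\begin{lemma}\label{L:moment}
Let $U$ be anisotropic, with $\phi(U)\subset\cN$. Then $U=V_1\oplus\cdots\oplus V_k$, where the $V_i$ are the standard modules of distinct simple ideals $\fsp(V_i)$ of $\fr$.
\end{lemma}

\begin{proof}
Take an irreducible summand, with highest and lowest weight vectors $v_\pm$ of weights $\pm\nu\neq0$. Since $\omega(v_+,v_-)\neq0$, we have $\phi(v_++v_-)=h+\phi(v_+)+\phi(v_-)$, where $h$ is a non-zero element of the Cartan subalgebra. The terms $\phi(v_\pm)$ have weights $\pm2\nu$. The sum is nilpotent, so they cannot both vanish, and $2\nu$ is a root.

The only roots divisible by $2$ in the weight lattice are the long roots of factors of type $C_a$, $a\geq1$. So the summand is the standard module of such a factor. The factors are distinct by Lemma \ref{L:aniso}.
\end{proof}

\subsection{Polarizations of triples}

\begin{proof}[Proof of Theorem \ref{T:core}]
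By Corollary \ref{C:core} and Proposition \ref{P:Cartan}, it suffices to consider the pair $(\fj(\fr,U),\xi_e)$. For a subspace $N\subset U$, we write $N^\omega$ for its orthogonal in $U$.

\smallskip
\emph{Sufficiency.} Let $\fq=\fl\oplus\fn$ and $V=\bigoplus V_i$ satisfy (1) and (2). After conjugating $e$, we may assume $e\in e_0+\fn$, where $e_0$ lies in the product of the minimal orbits.

Choose a maximal $\fq$-stable isotropic subspace $N_0\subset U$. The $\fq$-module $U_0=N_0^\omega/N_0$ is anisotropic. By Lemma \ref{L:aniso}, the radical of $\fq$ acts trivially on it, and it is a multiplicity-free sum of irreducible symplectic $\fl$-modules. Moreover $U\cong U_0\oplus N_0\oplus N_0^*$ over $\fl$. Hence $U_0$ is the sum of those irreducible symplectic $\fl$-modules that have odd multiplicity in $U$. By (2), $U_0\cong V$.

We can therefore choose $v\in N_0^\omega$ whose class in $U_0$ has moment $-e_0$. Consider the subalgebra
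\[
\fp=\exp(\ad v)(\fq\oplus N_0\oplus\CC\one)=\{X-Xv:X\in\fq\}\oplus N_0\oplus\CC\one .
\]
For $X,Y\in\fq$, we have $Xv\in N_0^\omega$, and $\kappa(e,[X,Y])+\omega(Xv,Yv)=0$ by \eqref{E:moment}. So $\fp$ is isotropic. It is a polarization, because
\[
2\codim\fp=2(\dim\fn+\dim U-\dim N_0)=(2\dim\fn+\dim V)+\dim U=\rk\xi_e .
\]

\smallskip
\emph{Necessity.} Choose a polarization $\fp$ for which $N=\fp\cap U$ has the largest possible dimension, and let $\fq$ be its projection to $\fr$. Note that $\one\in\fp$ and that $N$ is isotropic and $\fq$-stable.

We claim that the $\fq$-module $U_0=N^\omega/N$ is anisotropic. Let $N_1\supset N$ be isotropic and $\fq$-stable. Then $N_1\oplus\CC\one$ is an abelian ideal of $\fq\oplus U\oplus\CC\one$. The latter algebra contains $\fp$, so it is coisotropic. Applying the proof of Lemma \ref{L:descent} inside it, we obtain a polarization of $\xi_e$ containing $N_1$. So $N_1=N$, as claimed.

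Since $\fp$ is orthogonal to $N$, the quotient $\fp/(N\oplus\CC\one)$ is the graph of a $1$-cocycle $c:\fq\to U_0$. Isotropy of $\fp$ reads
\begin{equation}\label{E:cocycle}
\kappa(e,[X,Y])+\omega(cX,cY)=0\qquad(X,Y\in\fq).
\end{equation}
We now use $\fp^\perp=\fp$ twice. Intersecting with $U$ shows that $c$ is onto. Intersecting with $\fr$ shows that
\[
\fk:=\{X\in\fr:[e,X]\in\fq^\kappa\}=\ker c\subset\fq .
\]
We can then argue as in \cite{OW}. The centralizer of $e$ lies in $\fq$, so $\fq^\kappa\subset[e,\fr]$, and hence $[e,\fk]=\fq^\kappa$. The connected group with Lie algebra $\fk$ therefore preserves $e+\fq^\kappa$, and the orbit of $e$ is open in this affine space. Thus Lemma \ref{L:affine} applies: $\fq=\fl\oplus\fn$ is parabolic and $\cO_e=\Ind\cO_{e_0}$.

If $X$ is in the radical of $\fq$, then $[X,\fq]\subset\fn$, and \eqref{E:cocycle} gives $cX=0$. On the semisimple algebra $\fl_1=[\fl,\fl]$, Whitehead's lemma gives $cX=-Xv$ for some $v\in U_0$. As $c$ is onto, $v$ has an open orbit. By \eqref{E:cocycle} and \eqref{E:moment}, the moment of $v$ for $\fl_1$ is $-e_0$, which is nilpotent. So the moment map of $U_0$ has only nilpotent values, and Lemma \ref{L:moment} gives $U_0=\bigoplus V_i$.

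All components of $v$ are non-zero, since its orbit is open. Hence $e_0$ lies in the product of the minimal orbits, which is (1). Finally, $U\cong U_0\oplus N\oplus N^*$ is (2).
\end{proof}

\begin{rem}
Neither condition can be read off from $e$ alone. Let $\fr=\fsp(6)$ and $U=\CC^6$. The orbit with partition $(4,1,1)$ is not Richardson. However, it is induced from the minimal orbit of $\fsp(4)\subset\fl=\CC\oplus\fsp(4)$, so the triple has a polarization.

The orbit with partition $(2,2,1,1)$ is Richardson for the same $\fl$, and its dimension $10$ leaves no other choice in (1). Since $\CC^4$ occurs once in $U$, this triple has no polarization.
\end{rem}

\subsection{Regular pairs have polarizations}

\begin{proof}[Proof of Theorem \ref{T:regular}]
We use induction on the rank $2d$ of a regular pair, the case $d=0$ being trivial. By Lemmas \ref{L:descent} and \ref{L:regular}, the induction hypothesis covers all regular pairs of rank $2d$ that have a proper descent. After completing, Propositions \ref{P:structure} and \ref{P:Cartan} leave the case of a triple $(\fr,e,U)$ whose form $\xi=\xi_e$ is $\fh$-regular. We may assume $\one\in\fh$, since adding $\one$ to $\fh$ only shrinks $A=\xi+\Ann\fh$.

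Let $A^\circ\subset A$ be the Zariski open set of forms of rank $2d$. The kernels $\fg_\zeta$, for $\zeta\in A$, all contain $(\fh\cap\ker\xi)'$. The subalgebras of codimension $d$ containing it form a projective variety. So the polarizable forms are closed in $A^\circ$.

Write $\zeta\in A$ as $\zeta(X+v+c\one)=\kappa(\lambda,X)+\omega(w,v)+c$. By \eqref{E:moment},
\[
\zeta\circ\exp(-\ad w)=\xi_{\Lambda(\zeta)},\qquad\text{where }\ \Lambda(\zeta)=\lambda-\phi(w).
\]
Suppose first that $\Lambda(A)\not\subset\cN$. By Lemma \ref{L:ss}, the forms in a dense open subset of $A^\circ$ have a proper descent. They are polarizable by induction, and so is $\xi$ by closedness.

Suppose now that $\Lambda(A)\subset\cN$, and let $\fq$ be the projection of $\fh$ to $\fr$. Translating $\lambda$ by $\fq^\kappa$ preserves $A$. By \eqref{E:B}, Lemma \ref{L:affine} therefore applies to $\Lambda(\zeta)$ for every $\zeta\in A^\circ$. It shows that $\fg_2=\fq\oplus U\oplus\CC\one$ is coisotropic for $\xi_{\Lambda(\zeta)}$. As $\exp(\ad w)$ preserves $\fg_2$, it is also coisotropic for $\zeta$. Consequently
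\[
\rk(\zeta|_{\fg_2})=2d-2\codim\fq\qquad\text{for all }\zeta\in A^\circ .
\]
Since $\fh\subset\fg_2$ and $A^\circ$ is dense in $A$, the form $\xi|_{\fg_2}$ is $\fh$-regular. If $\fq\neq\fr$, it has a polarization by induction, and this is also a polarization of $\xi$.

It remains to treat $\fq=\fr$. Then $\fh\cap U$ is an isotropic submodule, so it is zero. By Whitehead's lemma, an automorphism $\exp(\ad v)$ takes $\fh$ to $\fr\oplus\CC\one$. A character vanishes on $\fr$, so $A$ becomes the set of forms with $\lambda=0$ and $w$ arbitrary. Thus $\phi(U)\subset\cN$. By Lemma \ref{L:moment}, the orbit of $\phi(w)$ has dimension $\dim U$ for generic $w$. Hence $2d=2\dim U=2\codim\fh$, and $\fh$ itself is a polarization.
\end{proof}

\section{Contact vector fields and invariant Legendrian foliations}\label{S:geo}

\subsection{The geometric setting}

Let $\cC=\ker\sigma$. A subspace of $\cC_y$ is \emph{Legendrian} if it is Lagrangian for $d\sigma$. These subspaces form the Lagrange--Grassmann bundle $\LG(\cC)\to M$.

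Point vector fields preserve the Legendrian foliation spanned by the $\partial_{u_i}$. Conversely, let $\fg$ preserve a Legendrian foliation, with local leaf space $Z$. Sending $y$ to the image of $\cC_y$ in $TZ$ defines a local contact transformation $M\to\mathbb P(T^*Z)$, which takes each $X\in\fg$ to the prolongation of its projection to $Z$. So $\fg$ is reducible if and only if it preserves a Legendrian foliation on some open set.

We also use the symplectization $\widehat M=M\times\CC^\times$, with $\theta=s\sigma$, $\Omega=d\theta$ and Euler field $\cE=s\partial_s$. Note that $\iota_\cE\Omega=\theta$. A contact field $X$ lifts to the Hamiltonian field $\widehat X$ of $s\sigma(X)$, and at a point $(y,s)$ we have
\begin{equation}\label{E:lift}
\theta(\widehat X)=s\,\xi_y(X),\qquad \Omega(\widehat X,\widehat Y)=s\,\xi_y([X,Y]).
\end{equation}
In particular $\rk\xi_y\leq2n+2$. A contact transformation multiplies $\xi_y$ by a non-zero scalar, which does not affect its polarizations. We let $\cS\subset TM$ and $\widehat\cS\subset T\widehat M$ be the subspaces spanned pointwise by $\fg$ and by its lift.

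\subsection{From foliations to polarizations}

\begin{lemma}\label{L:analytic}
The points $y\in M^\circ$ at which $\xi_y$ has a polarization form an analytic subset of $M^\circ$.
\end{lemma}

\begin{proof}
Near a point of $M^\circ$, we have $\fg=E\oplus\fg_{\xi_y}$ for a fixed subspace $E$ of dimension $2d$. Let $\pi_y:\fg\to E$ be the projection. For each $X$, the vector $\pi_yX$ is holomorphic in $y$. Polarizations are the subalgebras of the form $\pi_y^{-1}(F)$, where $F\subset E$ is an isotropic subspace of dimension $d$.

Locally on the Grassmannian, choose a projector $P_F$ of $E$ with kernel $F$, depending holomorphically on $F$. Then $\pi_y^{-1}(F)$ is a subalgebra if and only if
\[
P_F\pi_y\big[X-P_F\pi_yX,\;Y-P_F\pi_yY\big]=0\qquad\text{for all }X,Y\in\fg .
\]
These equations, like the isotropy condition, are holomorphic in $(y,F)$. So they define an analytic set. Its projection to $M^\circ$ is proper, and we conclude by Remmert's theorem.
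\end{proof}

\begin{prop}\label{P:necessary}
If $\fg$ consists of point vector fields, then $\xi_y$ has a polarization for all $y\in M^\circ$.
\end{prop}

\begin{proof}
Let $z\in\CC^{n+1}$ be the base point of $y$, and let $\fh\subset\fg$ be the isotropy algebra at $z$ of the action on the base. Evaluation at $z$ gives a linear surjection $T_z^*\CC^{n+1}\to\Ann\fh$. So the forms $s\xi_{y'}$, with $y'\in M$ over $z$ and $s\neq0$, fill a neighbourhood of $\xi_y$ in $\Ann\fh$. Hence $\xi_y$ has maximal rank in $\Ann\fh$, and Theorem \ref{T:regular} applies with $\chi=0$.
\end{proof}

\subsection{From polarizations to foliations}

\begin{prop}\label{P:sufficient}
If $\xi_y$ has a polarization for all $y\in M$, then $\fg$ is reducible.
\end{prop}

\begin{proof}
We freely replace $M$ by smaller connected open subsets.

\smallskip
\emph{Step 1: we may assume that $\widehat\cS$ is coisotropic.} Shrink $M$ so that $\widehat\cS$ has constant rank. This distribution is involutive and preserved by $\cE$. Its symplectic orthogonal is spanned by the Hamiltonian fields of its local first integrals.

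If $\cE\in\widehat\cS$ everywhere, all first integrals are homogeneous of degree $0$ in $s$. The Poisson bracket of two of them is a first integral of degree $-1$, hence zero. So $\widehat\cS$ is coisotropic.

Otherwise we may assume $\cE\notin\widehat\cS$ everywhere. Rectifying $\cE$ on the local leaf space shows that the first integrals of degree $1$ already span the annihilator of $\widehat\cS$ by their differentials. If $\widehat\cS$ is not coisotropic, one of them thus defines a contact field $Y$ that commutes with $\fg$ and has $\widehat Y\notin\widehat\cS$ on an open set. Replace $\fg$ by $\fg\oplus\CC Y$ there. The hypothesis persists, since the central element $Y$ can be added to any polarization. The rank of $\widehat\cS$ has increased, so this process terminates.

\smallskip
\emph{Step 2: an invariant subset of $\LG(\cC)$.} Shrink $M$ so that $\cS$, and the space $R\subset J^1(TM)$ of $1$-jets of elements of $\fg$, have constant rank. The sections of the subbundle $R$ are stable under Lie derivatives along $\fg$. Hence $R$ is preserved by the local flows of all elements of $\fg$. Define
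\[
\cQ=\big\{F\in\LG(\cC):\ F\subset\cS_y\ \text{ and }\ \{X\in\fg:X_y\in F\}\text{ is a subalgebra}\big\},
\]
where $y$ denotes the base point of $F$. The value $[X,Y]_y$ depends only on $1$-jets, so $\cQ$ is defined naturally in terms of $R$. It is therefore analytic and preserved by the same flows.

\smallskip
\emph{Step 3: $\cQ\to M$ is onto.} Fix $y$, write $\xi=\xi_y$, and let $\fg_y=\{X:X_y=0\}$. For $X\in\fg_y$, the form $\xi\circ\ad X$ is a multiple of $\xi$. So $\fg_y$ normalizes $\ker\xi$ and $\fg_\xi$, and $\fg_y\cap\fg_\xi$ has codimension at most $1$ in $\fg_y$.

Every polarization contains $\fg_\xi$. An element of $\fg_y$ outside $\fg_\xi$ generates a one-parameter group that rescales $B$ and preserves the map \eqref{E:jet} for $\fk=\fg_\xi$. This group acts on the projective variety of polarizations. Borel's fixed point theorem, applied to its Zariski closure, gives a fixed point. In all cases, there is thus a polarization $\fp$ with $[\fg_y,\fp]\subset\fp$. Then $\fh=(\fp\cap\ker\xi)+\fg_y$ is a subalgebra.

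Since $\widehat\cS$ is coisotropic, \eqref{E:lift} shows that the lift of $\fp$ spans a Lagrangian subspace $P\subset T_{(y,1)}\widehat M$. As $\ker\theta$ is the orthogonal of $\cE$, the subspace $(P\cap\ker\theta)+\CC\cE$ is Lagrangian as well. It projects to a Legendrian subspace of $\cC_y$, namely $F=\{X_y:X\in\fh\}$. The preimage of $F$ in $\fg$ is $\fh$, so $F\in\cQ$.

\smallskip
\emph{Step 4: an invariant section of $\cQ$.} Let $D_F\subset T_F\LG(\cC)$ be spanned by the prolongations of the elements of $\fg$. This space depends only on $R$, so the flows preserve $D$. If $F\in\cQ$ lies over $y$, then $\fg_y$ preserves $F$, because the preimage of $F$ is a subalgebra containing $\fg_y$. Therefore $D_F\to\cS_y$ is an isomorphism for $F\in\cQ$.

Take a submanifold $T\subset M$ complementary to $\cS$. The analytic set $\cQ|_T$ surjects onto $T$. By Sard's theorem, one of its smooth strata is somewhere submersive over $T$. After shrinking $T$, we obtain a holomorphic section $F$ of $\cQ|_T$. Choose $X_1,\dots,X_r\in\fg$ forming a local frame of $\cS$, and extend $F$ by the maps $\exp(t_1X_1)\circ\cdots\circ\exp(t_rX_r)$.

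This gives a section of $\cQ$ over an open subset of $M$. Its $r$ derivatives in the $t_i$ lie in $D$ and are independent, so they span $D$. Hence all prolonged fields are tangent to the section. In other words, $F$ is a $\fg$-invariant Legendrian distribution.

\smallskip
\emph{Step 5: integrability.} Let $Y,Y'$ be sections of $F$, and let $X,X'\in\fg$ have the same values at $y$. Both $Y-X$ and $Y'-X'$ vanish at $y$, and so does their bracket. Thus
\[
[Y,Y']_y=[Y,X']_y+[X,Y']_y-[X,X']_y .
\]
The first two terms lie in $F_y$ by invariance, and the third because $F_y\in\cQ$. So $F$ is a foliation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Proposition \ref{P:necessary} gives (a)$\Rightarrow$(c). The set $M^\circ$ is the complement of a proper analytic subset, so it is connected, and Lemma \ref{L:analytic} gives (c)$\Rightarrow$(d). Applying Proposition \ref{P:sufficient} to each connected open subset of $M^\circ$ gives (d)$\Rightarrow$(b). Finally, (b)$\Rightarrow$(a) is trivial.
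\end{proof}

\section{Consequences and the irreducible algebras in low dimension}\label{S:ex}

\subsection{Some general consequences}

A generating function on $J^1(\CC^n,\CC)$ may be viewed as one on $J^1(\CC^{n+m},\CC)$. This changes neither the brackets nor the forms $\xi_y$. Theorem \ref{T:main} therefore implies a cancellation property.

\begin{cor}\label{C:cancel}
An irreducible algebra stays irreducible when any number of independent variables is added.
\end{cor}

Every core of a solvable algebra is a triple with $\fr=0$ and $U=0$. For a semisimple algebra, the descent of Lemma \ref{L:ss} leads to a triple with $U=0$, for which Theorem \ref{T:core} requires $k=0$. This gives:

\begin{cor}
Every solvable Lie algebra of contact vector fields is reducible. A finite-dimensional semisimple one is reducible if and only if, for all $y\in M^\circ$, the nilpotent part of $\xi_y\in\fg^*\cong\fg$ is Richardson in the centralizer of its semisimple part. In particular, it is reducible whenever all its simple factors are of type $A$.
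\end{cor}

There is also a symplectic version of the main theorem.

\begin{cor}\label{C:ham}
Let $\fa$ be a Lie algebra of functions, under the Poisson bracket, on a connected open subset of $\CC^{2n}$. Its Hamiltonian fields preserve a Lagrangian foliation on some open subset if and only if the point evaluations of maximal rank on $\fa$ have polarizations.
\end{cor}

\begin{proof}
Regard $\fa+\CC1$ as an algebra of generating functions independent of $u$. The central element $1$ does not affect polarizability, and it generates $\partial_u$. Legendrian foliations invariant under $\partial_u$ correspond, by projection, to Lagrangian foliations in the variables $(x^i,u_i)$.
\end{proof}

\subsection{Dimension five}

In Table \ref{F:cores}, ``min'' stands for an element of the minimal nilpotent orbit.

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|c|}\hline
\fr & e & U & \text{rank} & \text{least }\dim M\\ \hline\hline
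\fsl(2) & 0 & \CC^2 & 2 & 3\\
\fsp(4) & \min & 0 & 4 & 3\\ \hline
\fsl(2)\oplus\fsl(2) & (0,\min) & \CC^2\boxtimes\CC & 4 & 5\\
\fsl(2) & 0 & S^3\CC^2 & 4 & 5\\
\fsl(2)\oplus\fsl(2) & 0 & (\CC^2\boxtimes\CC)\oplus(\CC\boxtimes\CC^2) & 4 & 5\\
\fsp(4) & 0 & \CC^4 & 4 & 5\\
\fsp(4)\oplus\fsl(2) & (\min,\min) & 0 & 6 & 5\\
\fsp(6) & \min & 0 & 6 & 5\\
G_2 & \min & 0 & 6 & 5\\ \hline
\end{array}
\]
\caption{Triples without a polarization that occur for $\dim M\leq5$}
\label{F:cores}
\end{table}

\begin{theorem}
A finite-dimensional Lie algebra of contact vector fields in dimension $5$ is irreducible if and only if, for some $y\in M^\circ$, a core of $\xi_y$ appears in Table \ref{F:cores}. All nine triples occur.
\end{theorem}

\begin{proof}
Cores of finite-dimensional algebras are triples, so we have to list the possible triples without a polarization. If $\rk\xi_y=2n+2$, then $\widehat\cS=T\widehat M$ over $y$, and $\xi_y$ vanishes on $\fg_{\xi_y}$ by \eqref{E:lift}. Completion preserves this property, whereas $\xi_e(\one)=1$. So a core with $U\neq0$ has rank at most $2n$. Also, since a core is complete, each simple ideal of $\fr$ acts non-trivially on $U$ or carries a non-zero component of $e$. Now let $n=2$.

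If $U=0$, we need the non-Richardson orbits of dimension at most $6$. The simple algebras with a non-zero nilpotent orbit of such a dimension are $\fsl(2)$, $\fsl(3)$, $\fsl(4)$, $\fsp(4)$, $\fsp(6)$ and $G_2$. Among these orbits, only the minimal ones of the last three algebras fail to be Richardson, and they have dimensions $4$, $6$ and $6$ \cite{CM}. This gives the four rows with $U=0$.

If $\dim U=4$, then $e=0$. Condition (1) of Theorem \ref{T:core} forces $\fl=\fr$ and $k=0$, and then (2) fails. Lemma \ref{L:aniso} leaves the three modules in the table.

If $\dim U=2$, one ideal $\fsl(2)$ acts on $U$ and $\dim\cO_e\leq2$. If $e$ is a non-zero element of this ideal, a Borel subalgebra satisfies (1) and (2). Otherwise $e=0$ or $e$ lies in a second $\fsl(2)$. Then (1) forces the first ideal to lie in $\fl$ without being one of the $\fsp(V_i)$, so (2) fails.

Finally, a triple with $U=0$ is realized on the contact manifold $\mathbb P(\cO_e)$. A triple with $U\neq0$ is realized by applying the construction in Corollary \ref{C:ham} to a Darboux chart on the coadjoint orbit of $\xi_e$. For the first two rows, we add one variable as in Corollary \ref{C:cancel}.
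\end{proof}

The first row is the core of Lie's irreducible algebras of dimensions $6$ and $7$, the second that of his $10$-dimensional algebra, and the last that of Engel's $G_2$.

\appendix
\section{The contact factor: end of the proof of Proposition \ref{P:structure}}\label{S:K}

We keep the notation of Step 4 and assume $J/\fz\cong K=K_{2a+1}$. Give weight $1$ to the $x^i$ and $u_i$, and weight $2$ to $u$. Then $K_j$ consists of the generating functions of weight $j+2$. With $V=K_{-1}$, the algebra $K_0$ is the sum of $\fsp(V)$ and the grading element, and as $\fsp(V)$-modules
\[
K_{-2}=\CC,\qquad K_1=S^3V\oplus V,\qquad K_2=S^4V\oplus S^2V\oplus\CC .
\]
The subalgebra $\ft\cong\fsp(2a+2)$ is spanned by $K_{-2}$, $K_{-1}$, $K_0$ and the last summands of $K_1$ and $K_2$. The following fact is classical, and we include its short proof.

\begin{lemma}
Every continuous scalar $2$-cocycle on $K$ is a coboundary.
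\end{lemma}

\begin{proof}
The algebra $K_0$ acts semisimply on continuous cochains and trivially on cohomology, so we may assume that the cocycle $c$ is $K_0$-invariant. By Whitehead's lemma, $c|_\ft$ is the coboundary of a $K_0$-invariant form on $\ft$. Extend this form invariantly and continuously to $K$, and subtract its coboundary. Now $c|_\ft=0$.

An invariant bilinear form pairs $K_j$ only with $K_{-j}$. It pairs $K_{-1}$ and $K_{-2}$ only with the summands of $K_1$ and $K_2$ that lie in $\ft$. Hence $c=0$.
\end{proof}

It follows that $J\cong K\oplus\fz$, where $K$ is the closure of $[J,J]$ and hence an ideal of $\fg$. Since $\Der K=K$, we get a direct sum of ideals $\fg=K\oplus\fb$. The pair is complete, so $\xi|_K\neq0$. By continuity, there is a largest $k$ with $\xi(K_k)\neq0$. If $k=-2$, we are in case (iii) of Definition \ref{D:basic}. The remaining case is settled by:

\begin{lemma}
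If $k\geq-1$, then $\fn=K_{\geq k+1}$ is admissible and $\fn^\perp=K_{\geq0}\oplus\fb$.
\end{lemma}

\begin{proof}
The subalgebra $K_{\geq0}\oplus\fb$ contains $\fn$ as an ideal and $\xi(\fn)=0$, so it lies in $\fn^\perp$.

A non-zero element of $K_{-2}$ acts on generating functions as a multiple of $\partial_u$, so it maps $K_{k+2}$ onto $K_k$. A non-zero element of $K_{-1}$ is conjugate to $\partial_{x^1}$ under $\operatorname{Sp}(V)$, so it maps $K_{k+1}$ onto $K_k$. Let $X_{-2}+X_{-1}\in\fn^\perp$, with $X_j\in K_j$. Pairing with $K_{k+2}$ gives $X_{-2}=0$, and then pairing with $K_{k+1}$ gives $X_{-1}=0$.
\end{proof}

\end{document}
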